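\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bJ}{\mathbf J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cB}{\mathcal B}
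\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\dg}{\mathsf d}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\hat}{\widehat}

\title[The residual spectrum of inner forms]{The residual spectrum of inner forms, minimal cuspidal data, and extended Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Outside type $A$, the residual automorphic spectrum of a group that is not quasi-split has been decomposed only in special cases. We study the part that is spherical at infinity and comes from the trivial character of a minimal Levi subgroup. Our first main result decomposes it for non-split inner forms of all types and ranks, under a condition on the real places. The constituents are indexed by distinguished nilpotent orbits of the dual group, and the multiplicities are computed in the cohomology rings of extended Springer fibers. Our second main result gives explicit lists for groups that are non-split at exactly two places and for inner forms of $E_6$.
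\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bG$ be an absolutely simple adjoint group over a number field $F$ which is a non-split inner form of a split group. Let $\bP$ be a minimal parabolic subgroup with Levi factor $\bM$, and let $K_\infty$ be a maximal compact subgroup at the archimedean places. The subject of this paper is the space
\[
L^2_{\min}\subset L^2(\bG(F)\backslash\bG(\A))
\]
spanned by the irreducible subrepresentations that have a $K_\infty$-fixed vector and whose cuspidal support is a positive real character of $\bM(\A)$. It is generated by the square-integrable residues, at real points, of the Eisenstein series induced from the constant function on $\bM$. We prove two theorems about it. The first is a decomposition into irreducible representations with a formula for the multiplicities. The second evaluates this formula in two families of cases.

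We begin with the history. Langlands showed that the non-cuspidal discrete spectrum consists of iterated residues of Eisenstein series, and left the problem of deciding which residues occur \cite{La,MW95}. For split groups there are the results of M\oe glin and Waldspurger for $GL_n$ \cite{MW89}, of M\oe glin for classical groups \cite{Moe}, and of Kim and Miller for exceptional groups \cite{Kim,Mil}. The everywhere unramified spectrum attached to the trivial character of a Borel subgroup was determined for all split groups by De Martino, Heiermann and Opdam \cite{DHO} and by Kazhdan and Okounkov \cite{KO}. Hegde has recently given a direct construction of the corresponding automorphic forms \cite{Heg}.

Much less is known when there is no Borel subgroup over $F$. Inner forms of $GL_n$ are covered by the Jacquet--Langlands correspondence \cite{Bad,BR}. In other types, the closest results we know are those of Grbac, who decomposed the residual spectrum supported on $\bP$ for the quaternionic inner forms of $Sp_8$ and $SO_8$, both of relative rank two \cite{Gr1,Gr2}. He allows general cuspidal data on $\bM$, which we do not. On the other hand, our results hold in every rank and include $E_6$ and $E_7$.

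We impose no condition at the finite places. At each real place we assume that $\bG$ is split or has Lie algebra
\begin{equation}\label{e:real}
\mathfrak{su}^*(2n),\quad \mathfrak{sp}(n,n),\quad \mathfrak{sp}(n+1,n),\quad \mathfrak{so}(n+3,n),\quad \mathfrak{so}(n+4,n),\quad \mathfrak{so}^*(4n),\quad \mathfrak e_{7(-5)}.
\end{equation}
This says that the real rank is as large as the Tits algebras allow. The condition is empty when $F$ is totally imaginary.

Let $G$ be the complex dual group of $\bG$, which is simply connected, and let $Z$ be its center. The Tits algebras of $\bG$ give a character $\chi_v$ of $Z$ at each place $v$, and $\prod_v\chi_v=1$. Graham \cite{Gra} constructed a ramified covering $\tM\to\tN$ of the Springer resolution, with group $Z$. Let $e\in\fg$ be a distinguished nilpotent element, with $\mathfrak{sl}_2$-triple $(e,h,e^-)$, and let $A(e)$ be the finite centralizer of the triple. Let $\cB_e^h$ be the smooth projective variety of Borel subalgebras containing $e$ and $h$, and let $\tB_e^h$ be its preimage in $\tM$. The group $A(e)$ acts on the ring $H^*(\tB_e^h)$.

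Suppose $\tau$ is an irreducible representation of $A(e)$ which occurs in this ring and has central character $\chi_v$. If $v$ is finite, Lusztig's theory attaches to $(e,\tau)$ an irreducible representation $\pi_v(e,\tau)$ of $\bG(F_v)$, the Iwahori--Matsumoto dual of a discrete series representation. If $v$ is archimedean, some of the $\tau$ give a spherical representation $\pi_v(e,\tau)$. In either case we call $\tau$ \emph{admissible at $v$}; see Section~\ref{ss:local}. A family $\tau=(\tau_v)$ is admissible if each $\tau_v$ is admissible at $v$ and almost all are trivial. We then put $\pi(e,\tau)=\bigotimes'_v\pi_v(e,\tau_v)$.

Choose a finite set $S$ of places outside which $\tau_v$ is trivial. Let $m(e,\tau)$ be the dimension of the space spanned by the linear forms
\begin{equation}\label{e:forms}
\bigotimes_{v\in S}\tau_v\longrightarrow\C,\qquad \otimes u_v\longmapsto\int_{\tB_e^h}\ \prod_{v\in S}\phi_v(u_v),
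\end{equation}
where each $\phi_v$ runs over $\Hom_{A(e)}(\tau_v,H^*(\tB_e^h))$. This number does not depend on $S$, since an invariant class can be absorbed into one of the $\phi_v$.

\begin{Thm}\label{t:main1}
There is an isomorphism
\[
L^2_{\min}\cong\bigoplus_e\bigoplus_\tau \pi(e,\tau)^{\oplus m(e,\tau)},
\]
where $e$ runs over the distinguished nilpotent orbits of $\fg$ and $\tau$ over the admissible families.
\end{Thm}

The forms \eqref{e:forms} are $A(e)$-invariant. Hence $m(e,\tau)\le\dim(\bigotimes\tau_v)^{A(e)}$, which is the multiplicity in the full discrete spectrum expected from Arthur's conjectures \cite{Art}. Our second theorem gives the decomposition explicitly in two situations.

\begin{Thm}\label{t:main2}
\leavevmode
\begin{enumerate}
\item Suppose $\bG$ is non-split at exactly two places $v,v'$, both finite. The constituents of $L^2_{\min}$ that are spherical at all other places are the $\pi(e,\tau)$ with $\tau_{v'}\cong\tau_v^*$ and all other components of $\tau$ trivial. Each occurs once. In type $E_7$ there are nine of them.
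\item Suppose $\bG$ has type $E_6$. Then $L^2_{\min}$ is the sum of exactly three inequivalent irreducible representations, one for each distinguished orbit. Each is spherical at every place where $\bG$ is split.
\end{enumerate}
\end{Thm}

In general the multiplicities depend on the number of non-split places. In Example~\ref{ex:C4} a multiplicity equals $1$ when there are two such places and $2$ otherwise.

The use of the Springer resolution and equivariant localization in this problem goes back to Kazhdan and Okounkov \cite{KO}. For inner forms the Springer sheaf is not enough: the local Hecke algebras have unequal parameters, vary with $v$, and belong to different cuspidal data. We use the theorem of Graham, Precup and Russell \cite{GPR} that the Lusztig sheaves of all minimal cuspidal data occur in the cohomology of the single variety $\tM$. Reciprocity then produces a diagonal class in a fiber power of $\tM$, and we show that the module it generates is dual to a space of Eisenstein series.

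The paper is organized as follows. Section~\ref{s:background} fixes notation and states the results we need. Section~\ref{s:diagonal} introduces the diagonal module and computes its square-integrable quotient. Section~\ref{s:torsion} shows that this module has no torsion. Theorem~\ref{t:main1} is proved in Section~\ref{s:eis} and Theorem~\ref{t:main2} in Section~\ref{s:explicit}. The calculations in relative rank one are collected in Appendix~\ref{s:appendix}.

\section{Background and notation}\label{s:background}

Cohomology has complex coefficients, and Lie algebras are written with gothic letters. Fix a Borel subgroup $B=TU$ of $G$, with Weyl group $W$, simple roots $\alpha_i$ ($i\in\Delta$) and fundamental weights $\varpi_i$, numbered as in Bourbaki. Let $\rho\in\ft$ be half the sum of the positive coroots, and define $\rho_L$ in the same way for a standard Levi subgroup $L$. A real element $\sigma\in\ft$ is \emph{positive} if $\varpi_i(\sigma)>0$ for all $i$.

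\subsection{The extended Springer resolution}
Each character $\chi$ of $Z$ is the restriction of a unique weight $\mu_\chi=\sum d_i\alpha_i$ with $0\le d_i<1$. Put $\Delta_\chi=\{i: d_i\neq0\}$, and let $L_\chi\subset P_\chi$ be the corresponding standard Levi and parabolic subgroups. Since $w\mu_\chi$ also restricts to $\chi$, we have
\begin{equation}\label{e:rigid}
w\in W,\quad w\Delta_\chi\subset\Delta\quad\Longrightarrow\quad w\Delta_\chi=\Delta_\chi .
\end{equation}
The sets $\Delta_\chi$ are listed in \cite[Table 2]{GPR}. Every union of them is a diagram whose components have type $A$.

Let $\cN\subset\fg$ be the nilpotent cone and $\tN=G\times^B\fu\to\cN$ the Springer resolution, with fibers $\cB_e$. Let $D_i\subset\tN$ be the divisor where the $\alpha_i$-coordinate $x_i$ vanishes, and let $j:\tN_\chi\to\tN$ be the complement of the $D_i$ with $i\in\Delta_\chi$. Graham's variety $\tM$ is obtained by adjoining the monomials $\prod x_i^{d_i}$. The direct image of its constant sheaf is the sheaf of rings $\bigoplus_\chi j_!\cL_\chi$. Here $\cL_\chi$ is an equivariant local system of rank one on $\tN_\chi$, with central character $\chi$. It has nontrivial monodromy around $D_i$ for each $i\in\Delta_\chi$, so $j_!\cL_\chi=Rj_*\cL_\chi$.

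Let $\cK_\chi$ be the direct image of $\cL_\chi$ on $\cN$. By \cite[Theorem 1.1 and \S4.3]{GPR}, there is an isomorphism $\tN_\chi\cong G\times^{P_\chi}(\mathcal O^{\mathrm{reg}}_{L_\chi}+\fu_{P_\chi})$ under which $\cL_\chi$ comes from a cuspidal local system on the regular nilpotent orbit of $L_\chi$. Thus, up to a shift, $\cK_\chi$ is the Lusztig sheaf of the minimal cuspidal datum with central character $\chi$.

\subsection{Inner forms}
The group $Z$ is the character group of the center of the simply connected cover of $\bG$. The Tits algebras therefore define a homomorphism $Z\to\operatorname{Br}(F)$. Its local invariants are the characters $\chi_v$, and their product is trivial by reciprocity.

A minimal Levi subgroup of $\bG$ over $F_v$ is dual to $L_{\chi_v}$. For finite $v$ this follows from Kottwitz's description of Galois cohomology \cite[Theorem 1.2]{Kot} and from \cite[Lemma 2.1]{GPR}. For real $v$ it is read off from the Satake diagrams of \eqref{e:real}. By the Hasse principle for varieties of parabolic subgroups \cite{Har}, $\bM$ is dual to the standard Levi subgroup $M\subset G$ with simple roots
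\begin{equation}\label{e:Delta0}
\Delta_0=\bigcup_v\Delta_{\chi_v}.
\end{equation}
Let $\fa$ be the center of $\fm$. Its real points are the positive characters of $\bM(F)\backslash\bM(\A)$. Put
\[
\ft_0=\rho_M+\fa=\{\sigma\in\ft:\alpha_i(\sigma)=1\text{ for }i\in\Delta_0\},\qquad W_0=\{w\in W:w\Delta_0=\Delta_0\}.
\]
We identify functions on $\ft_0$ with functions on $\fa$. The group $W_0$ is the relative Weyl group of $\bG$, with simple reflections $s_\alpha$ for $\alpha\in\Delta\setminus\Delta_0$. Define $\ft_\chi$ and $W_\chi$ in the same way from $\Delta_\chi$. By \eqref{e:rigid}, $W_0\subset W_{\chi_v}$ for all $v$. Let $e_M\in\fm\cap\fu$ be a regular nilpotent element of $\fm$ whose triple has $h=2\rho_M$.

\subsection{Graded Hecke algebras}
For a root $\beta$ outside $L_\chi$, the restricted root $\bar\beta$ is the function $\beta(\sigma-\rho_{L_\chi})$ on $\ft_\chi$. Let $k$ be the $W_\chi$-invariant function on indivisible restricted roots with $k(\bar\alpha_i)=\bar\alpha_i(\rho)$. The graded Hecke algebra $\HH_\chi=\C[W_\chi]\otimes\C[\ft_\chi]$ has the relations
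\[
s_if-s_i(f)s_i=k(\bar\alpha_i)\,\frac{f-s_i(f)}{\bar\alpha_i}.
\]
For a standard Levi subgroup $L\supset L_\chi$, let $\HH_\chi^L$ be the parabolic subalgebra. Let $\epsilon_\chi\in\C[W_\chi]$ be the averaging idempotent. Put $c_\chi=\prod(\bar\beta+k(\bar\beta))/\bar\beta$, the product being over the indivisible positive restricted roots. We recall the standard identity
\begin{equation}\label{e:satake}
\epsilon_\chi f\epsilon_\chi=\frac1{|W_\chi|}\sum_{w\in W_\chi}w(fc_\chi)\,\epsilon_\chi .
\end{equation}

Let $\widetilde G=G\times\C^*$ act on $\fg$ by $(g,t)x=t^{-2}\operatorname{Ad}(g)x$. We write $H^\Gamma(X,\cL)$ for the total $\Gamma$-equivariant Borel--Moore homology, with the equivariant parameter of $\C^*$ set equal to $1/2$. This specialization is exact on graded modules. With this convention $\sigma\in\ft$ fixes $x\in\fg$ when $[\sigma,x]=x$, and $H^{\widetilde G}(\tN)=\C[\ft]$.

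Let $e$ be any nilpotent element, with triple $(e,h,e^-)$. Let $Z_e$ be the centralizer of the triple, $T_e$ a maximal torus of $Z_e$, and $N_e=N_{Z_e}(T_e)/T_e$. Then $e$ is distinguished, hence even, in the Lie algebra of $L=Z_G(T_e)$. Put $A_L(e)=(Z_e\cap L)/T_e$. We may assume that $T\subset L$ and $h\in\ft$. The torus $\widetilde T_e=\{(zt^h,t):z\in T_e,\ t\in\C^*\}$ fixes $e$, and we put
\[
\bE_{e,\chi}=H^{\widetilde T_e}(\cB_e\cap\tN_\chi,\cL_\chi).
\]
This is a $\C[\ft_e]$-module, where $\nu\in\ft_e$ corresponds to $h/2+\nu\in\ft$. Its fiber at $\nu$ is denoted by $\bE_{e,\chi}(\nu)$. For a parabolic subgroup $Q=LU_Q$, define $\bE^Q_{e,\chi}$ in the same way using only the Borel subalgebras of $\fq$. It is the analogue of $\bE_{e,\chi}$ for the group $L$.

\begin{Thm}[Lusztig]\label{t:lusztig}
\leavevmode
\begin{enumerate}
\item The equivariant Ext-algebra of $\cK_\chi$ specializes to $\HH_\chi$. The subalgebra $\C[\ft_\chi]$ acts by Chern classes, and $\epsilon_\chi$ projects onto the unique simple summand with full support.
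\item The module $\bE_{e,\chi}$ has no odd part and is free over $\C[\ft_e]$.
\item If $Q$ contains a conjugate of $P_\chi$, then $\HH_\chi\otimes_{\HH_\chi^L}\bE^Q_{e,\chi}\to\bE_{e,\chi}$ becomes an isomorphism after inverting finitely many functions $\beta(\nu)-r$. Here $\beta$ is a weight of $\ft_e$ on $\fu_Q$ and $r\ge1$ is rational.
\item For $\nu$ in a dense open subset of $\ft_e$, the image of $\HH_\chi$ in $\End\bE_{e,\chi}(\nu)$ is the commutant of $A_L(e)$.
\item If $e$ is distinguished, all weights of $\C[\ft_\chi]$ on $\bE_{e,\chi}$ are positive. Every simple $\HH_\chi$-module with only positive weights occurs in such an $\bE_{e,\chi}$.
\end{enumerate}
\end{Thm}

For (1), see \cite[Theorem A]{Sol} and \cite[1.7--1.12]{Lu02}. Lusztig's parameters are positive, so they are determined by the one-dimensional module of the regular orbit. That module has weight $\rho$, so they agree with ours. Part (2) is \cite[8.6]{Lu88}, part (3) is \cite[1.17]{Lu02}, and part (5) is \cite[1.15, 1.22]{Lu02}. By \cite[1.15, 1.21]{Lu02}, the assertion of (4) holds when $\nu$ is purely imaginary with centralizer $L$, and it is an open condition.

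\subsection{Local representations}\label{ss:local}
Let $e$ be distinguished. Localization and Poincar\'e duality identify $\bE_{e,\chi}$ with $H^*(\cB_e^h,j_!\cL_\chi)$, which is the $\chi$-isotypic part of $H^*(\tB_e^h)$; see \eqref{e:fiber} below. By Theorem~\ref{t:lusztig}(4), the nonzero modules
\[
\Pi_\chi(e,\tau)=\Hom_{A(e)}(\tau,\bE_{e,\chi})
\]
are simple and pairwise inequivalent.

Let $v$ be finite, and let $I_v\subset\bG(F_v)$ be the pointwise stabilizer of an alcove. Taking $I_v$-invariants and applying Lusztig's reduction theorem \cite[9.3]{Lu89} gives an equivalence of categories. On one side are the finite length representations supported on positive characters of the minimal Levi subgroup. On the other are the finite-dimensional modules with real weights over a graded Hecke algebra for $W_{\chi_v}$. The equivalence commutes with normalized parabolic induction \cite[\S6]{BM}, and it matches spherical vectors with $W_{\chi_v}$-invariant vectors. The trivial representation has weight $\rho$, so the algebra is $\HH_{\chi_v}$. We call $\tau$ admissible at $v$ if $\Pi_{\chi_v}(e,\tau)\neq0$, and let $\pi_v(e,\tau)$ be the corresponding representation.

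For archimedean $v$, we call $\tau$ admissible if $\epsilon_{\chi_v}\Pi_{\chi_v}(e,\tau)\ne0$. By \eqref{e:satake} this space is then a line. The algebra $\C[\ft_{\chi_v}]^{W_{\chi_v}}$ acts on it by a character, and $\pi_v(e,\tau)$ is the irreducible spherical representation with this parameter. At any split place, $\pi_v(e,\tau)$ is spherical exactly when $\tau$ is trivial.

For $\alpha\in\Delta\setminus\Delta_0$, let $M_\alpha$ be the Levi subgroup with simple roots $\Delta_0\cup\{\alpha\}$. Let $c_{\chi,\alpha}$ be the product of the factors of $c_\chi$ that come from roots of $M_\alpha$ outside $M$. On $\ft_0$ it is a function of $x=\alpha(\lambda)$, $\lambda\in\fa$. Put
\[
\gamma_\alpha(x)=\prod_v c_{\chi_v,\alpha}(x)/c_{1,\alpha}(x).
\]
We write $f\approx g$ if $f/g$ is analytic and strictly positive at all real points. The following lemma is proved in Appendix~\ref{s:appendix}.

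\begin{Lem}\label{l:rankone}
Let $\alpha\in\Delta\setminus\Delta_0$.
\begin{enumerate}
\item The reflection $s_\alpha$ has a representative in the identity component of $Z_{e_M}$.
\item Let $\mathsf c_v$ be the scalar by which the local intertwining operator for $s_\alpha$ acts on the spherical vector of $\operatorname{Ind}_{\bP(F_v)}^{\bG(F_v)}\lambda$. Let $\mathsf c_v^*$ be the same scalar for the split group. Then $\mathsf c_v/\mathsf c_v^*\approx c_{\chi_v,\alpha}/c_{1,\alpha}$.
\item If $\gamma_\alpha(x)\gamma_\alpha(-x)=1$, then $\gamma_\alpha(0)=1$.
\end{enumerate}
\end{Lem}

\section{The diagonal module}\label{s:diagonal}

Fix a finite set $S$ containing the archimedean and the non-split places. Let $\cZ$ be the fiber product over $\cN$ of the varieties $\tN_{\chi_v}$, $v\in S$, and put
\[
\HH=\bigotimes_{v\in S}\HH_{\chi_v},\qquad Y=H^{\widetilde G}(\cZ,\boxtimes_v\cL_{\chi_v}).
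\]
The space $Y$ is the equivariant Ext-group from $\bigotimes_v\cK_{\chi_v^{-1}}$ to the constant sheaf on $\fg$. It is therefore an $\HH$-module, and it is finite over $\C[\ft]^W$.

By \eqref{e:Delta0}, the diagonal of $\cZ$ is the complement $\tN_0$ of the $D_i$ with $i\in\Delta_0$. Since $\prod\chi_v=1$, the local system is trivialized there. Restricting to $\tN_0$ and pushing forward gives a map $\dg:\C[\ft]\to Y$. Put $\delta=\dg(1)$. Then $\dg(f)=f\delta$, where $f$ acts through any factor of $\HH$. We call $J=\HH\delta$ the \emph{diagonal module}.

\subsection{Restriction to a fiber}
Choose a total order on the nilpotent orbits refining the closure order. Let $Y_{\le e}$ be the homology of the part of $\cZ$ over the orbits up to that of $e$, and define $Y_{<e}$ similarly. Put $\bY_e=\bigotimes_v\bE_{e,\chi_v}$, the tensor product being over $\C[\ft_e]$. By Theorem~\ref{t:lusztig}(2), the long exact sequences in homology break into short ones. So the $Y_{\le e}$ filter $Y$, and
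\[
Y_{\le e}/Y_{<e}=\bY_e^{N_e}.
\]
Write $\bar y$ for the image of $y\in Y_{\le e}$. In the same way $\C[\ft]$ is filtered with quotients $\bE_{e,1}^{N_e}$. The map $\dg$ respects the filtrations, and on the quotients it is induced by the diagonal map $\dg_e:\bE_{e,1}\to\bY_e$.

Let $e^!:Y\to\bY_e$ be the refined Gysin map for $\{e\}\subset\fg$. In terms of Ext-groups it is restriction to the stalk at $e$, so it is $\HH$-linear. We have
\begin{equation}\label{e:gysin}
e^!\circ\dg=\dg_e\circ e^!,\qquad e^!y=\varepsilon_e\,\bar y\quad\text{for }y\in Y_{\le e},
\end{equation}
where $\varepsilon_e\in\C[\ft_e]$ is the Euler class of $\fg/[\fg,e]$. This class is nonzero at $\nu=0$.

Call $\nu\in\ft_e$ \emph{generic} if it is real, satisfies Theorem~\ref{t:lusztig}(4) for all $\chi$, and $s=h/2+\nu$ has the following two properties. No root outside $L$ is integral on $s$, and no other $W$-translate of $h/2+\ft_e$ contains $s$. Generic elements are Zariski dense. If $e$ is distinguished, then $\nu=0$ is generic.

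Let $\nu$ be generic, let $\fg_a$ be the $a$-eigenspace of $\ad s$, and let $G_0$ be the centralizer of $s$. Then $\fg_0,\fg_{\pm1}\subset\fl$, and $G_0e$ is dense in $\fg_1$. Each component of the fixed locus $\tN^s$ has the form $G_0\times^{B_0}\fn_1$, where $\fn$ is the nilradical of a Borel subalgebra containing $\ft$. The fiber of $\tN^s\to\fg_1$ over $e$ is $\cB_e^s$. By generic smoothness it is smooth, and on each component the $D_i$ that do not contain it cut out a normal crossing divisor. Hence
\begin{equation}\label{e:fiber}
\bE_{e,\chi}(\nu)=H^*(\cB_e^s,j_!\cL_\chi).
\end{equation}
The image of $\HH$ in $\End\bY_e(\nu)$ is $\cE=\bigotimes_v\End_{A_L(e)}\bE_{e,\chi_v}(\nu)$.

By the localization theorem, any $y\in Y$ is the pushforward of a class $y^s$ in the completed $G_0$-equivariant homology of $\cZ^s$. By the excess intersection formula, $e^!y(\nu)$ is a fixed nonzero multiple of the restriction of $y^s$ to the fiber over $e$. For $y=\delta$, this restriction is the class $\delta_e$ of the diagonal, multiplied by an invertible $A_L(e)$-invariant cohomology class. Multiplication by such a class is a unit of $\cE$. Therefore
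\begin{equation}\label{e:Je}
\{e^!y(\nu):y\in J\}=\cE\delta_e .
\end{equation}
When $e$ is distinguished we denote this module by $J_e$.

\subsection{The square-integrable quotient}
Let $s\in\ft$ be any real element. Let $\cP=\prod_{\sigma\in Ws}\C[[\ft]]_\sigma$ be the completion of $\C[\ft]$ along $Ws$, and let $\cP'$ be the product of the factors with $\sigma$ not positive. Let $\hat Y$ be the corresponding completion of $Y$. Given $a_1,\dots,a_l\in(0,1)$, put
\[
R=\prod_{i=1}^l\prod_{\beta>0}(\beta-a_i)(\beta-1+a_i).
\]
The numbers $a_i$ and $1-a_i$ will be the real zeros of the completed zeta function of $F$.

\begin{Prop}\label{p:quotient}
If $s$ is conjugate to $h/2$ for a distinguished $e$, then
\[
\HH\,\dg(R\cP)/\HH\,\dg(R\cP')\cong J_e .
\]
Otherwise this quotient is zero.
\end{Prop}

We need two lemmas. In both, $e$ is any nilpotent element and $\nu\in\ft_e$ is real. We choose $Q=LU_Q$ such that $\beta(\nu)\le0$ for all weights $\beta$ of $\fu_Q$. A hat on a $\C[\ft_e]$-module denotes completion at $\nu$.

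\begin{Lem}\label{l:summand}
Let $\bJ_e=\HH\,\dg_e(\bE_{e,1})$. If $L$ contains no conjugate of $M$, then $\bJ_e=0$. In all cases $\hat\bJ_e=\HH\,\dg_e(\hat\bE^Q_{e,1})$, and this is a direct summand of the $\C[[\ft_e]]$-module $\hat\bY_e$.
\end{Lem}

\begin{proof}
Conjugate so that $Q$ is standard. The fixed locus $\tN^{T_e}$ is a disjoint union of copies of the Springer resolution of $L$, one for each $w\in W$ with $w\fb\cap\fl=\fb\cap\fl$. Let $\iota_w$ denote pushforward from the fiber over $e$ in the $w$-th copy. By localization, the $\iota_w$ decompose $\bE_{e,\chi}$ as a direct sum over the field $\C(\ft_e)$.

The $w$-th copy meets $\tN_\chi$ only if $w\Delta_\chi$ consists of roots of $L$. These roots are then simple, so $w\Delta_\chi=\Delta_\chi$ by \eqref{e:rigid}. If no copy meets $\tN_0$, then $\dg_e$ vanishes over $\C(\ft_e)$, and so $\dg_e=0$ by freeness. We may thus assume that $M\subset L$.

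Suppose the $w$-th copy meets $\tN_0$. Then $\tN_{\chi_v}$ cuts out the same open set in it as in the first copy. The two restrictions of $\cL_{\chi_v}$ are isomorphic, because they have the same central character and $Z$ surjects onto the component group of the regular orbit of $L$. By Theorem~\ref{t:lusztig}(4), there is $b_v\in\HH_{\chi_v}\otimes\C(\ft_e)$ with $\iota_w=b_v\iota_1$. Hence $\dg_e\iota_w$ is a constant multiple of $(\otimes b_v)\,\dg_e\iota_1$. So $\bJ_e$ and $\HH\,\dg_e(\bE_{e,1}^Q)$ agree over $\C(\ft_e)$, and it suffices to show that the completion of the latter is a direct summand.

Let $\bJ^Q_e\subset\bY^Q_e$ be the analogues of $\bJ_e\subset\bY_e$ for $L$. Since $T_e$ is central in $L$, they are obtained by extension of scalars from finite-dimensional vector spaces. So $\bJ_e^Q$ is a direct summand of $\bY_e^Q$. The functions in Theorem~\ref{t:lusztig}(3) are nonzero at $\nu$, so $\hat\bY_e=\HH\otimes_{\HH^L}\hat\bY^Q_e$, where $\HH^L=\bigotimes\HH^L_{\chi_v}$. As $\HH$ is free over $\HH^L$, the submodule $\HH\otimes_{\HH^L}\hat\bJ_e^Q$ is a direct summand.
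\end{proof}

The next lemma handles the zeros of the zeta function. As in \cite{KO}, we use their symmetry under $a\mapsto1-a$. We also move them, by introducing a variable $t$ and putting
\[
R_t=\prod_{i=1}^l\prod_{\beta>0}(\beta-a_i-t)(\beta-1+a_i+t).
\]

\begin{Lem}\label{l:zeros}
There is a product $R_0$ of factors $t-\beta$, with $\beta$ affine on $\ft_e$ and $\beta(\nu)=0$, such that
\[
R_t\,\hat\bE_{e,1}[[t]]\subset R_0\,\hat\bE_{e,1}[[t]],\qquad R_t\,\hat\bE^Q_{e,1}[[t]]=R_0\,\hat\bE^Q_{e,1}[[t]].
\]
\end{Lem}

\begin{proof}
We may assume $l=1$ and write $a=a_1$. Grade $\fg$ by $h/2+\nu$. By localization we may work on the locus of $\cB_e$ fixed by this element. There the tautological bundle $\fn$ of nilradicals is graded, and $\fn_{1-a}^*=\fg_{a-1}/\fn_{a-1}$. Up to a unit, $R_t$ is the $T_e$-equivariant Chern polynomial $\prod(t-x_i)$ of
\[
\mathcal F=\fn_a\oplus\fg_{a-1}/\fn_{a-1}.
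\]
Let $C\subset\fg_{a-1}$ be a $T_e$-stable complement to the kernel of $\ad e$, and let $R_0$ be its Chern polynomial. Let $\operatorname{pr}:\fg_a\to\fn_a$ be the orthogonal projection for an invariant Hermitian metric. Since $[e,\fn_{a-1}]\subset\fn_a$, the map
\[
C\to\mathcal F,\qquad z\mapsto(\operatorname{pr}[e,z],\ z\bmod\fn_{a-1}),
\]
is injective in every fiber. It is equivariant for the compact form of $T_e$, so $R_0$ divides $R_t$.

Now restrict to Borel subalgebras of $\fq$. The eigenvalues on $\fl$ are integers, so $\mathcal F=\fu_{Q,a}\oplus\fu^-_{Q,a-1}$, where $\fu_Q^-$ is the opposite nilradical. By the choice of $Q$, the element $h$ has positive eigenvalues on $\fu_{Q,a}$ and negative ones on $\fu^-_{Q,a-1}$. Thus $\ad e$ maps onto the first space and is injective on the second. So $\dim C$ equals the rank of $\mathcal F$, and $R_t/R_0$ is a unit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:quotient}]
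Put $J_t=\HH\,\dg(R_t\cP[[t]])$ and $J_t'=\HH\,\dg(R_t\cP'[[t]])$. We claim that if $e$ is not distinguished, then
\begin{equation}\label{e:descent}
J_t\cap\hat Y_{\le e}[[t]]\subset J'_t+\bigl(J_t\cap\hat Y_{<e}[[t]]\bigr).
\end{equation}
Let $y$ lie in the left side. Then $\bar y$ has a component $\bar y_\nu\in\hat\bY_e[[t]]$ for each $\nu$ with $h/2+\nu\in Ws$. By \eqref{e:gysin} and Lemma~\ref{l:zeros}, $\varepsilon_e\bar y_\nu\in R_0\hat\bJ_e[[t]]$. The ring $\C[[\ft_e,t]]/(R_0)$ is free over $\C[[\ft_e]]$, and $\hat\bJ_e$ is a direct summand. So $\hat\bY_e[[t]]/R_0\hat\bJ_e[[t]]$ has no $\varepsilon_e$-torsion, and the two lemmas give
\[
\bar y_\nu\in R_0\hat\bJ_e[[t]]=\HH\,\dg_e\bigl(R_t\hat\bE^Q_{e,1}[[t]]\bigr).
\]
Since $Q\neq G$, some $\varpi_i$ is a character of $Q$. It acts on $\hat\bE^Q_{e,1}$ with the single weight $\varpi_i(\nu)\le0$. Hence $\bar y=\sum_r b_r\dg_e(R_t\xi_r)$, where $b_r\in\HH$ and the $\xi_r$ have no component of positive weight. Averaging over $N_e$, we may assume the $\xi_r$ are invariant. They then lift to elements $f_r\in\cP'[[t]]$ in the $e$-th step of the filtration. The difference $y-\sum b_r\dg(R_tf_r)$ lies in $\hat Y_{<e}[[t]]$, which proves \eqref{e:descent}.

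If $s$ is not conjugate to $h/2$ for a distinguished $e$, then no distinguished orbit contributes to $\hat Y$. So $J_t=J'_t$ by \eqref{e:descent}, and we set $t=0$.

Suppose $s=h/2$ with $e$ distinguished. All roots are integral on $s$, so $R$ is a unit and we may take $l=0$. Every orbit contributing to $\hat Y$ meets $\fg_1$, so $\hat Y=\hat Y_{\le e}$, and no other distinguished orbit contributes. By \eqref{e:Je}, $e^!$ maps $\HH\,\dg(\cP)$ onto $J_e$. It kills $\HH\,\dg(\cP')$ by Theorem~\ref{t:lusztig}(5). Its kernel lies in $\hat Y_{<e}$ by \eqref{e:gysin}, hence in $\HH\,\dg(\cP')$ by \eqref{e:descent}.
\end{proof}

\section{Absence of torsion}\label{s:torsion}

Eisenstein series vary in families over $\fa$, so they detect $J$ only through its restriction to $e_M$. We show that nothing is lost in this way.

\begin{Prop}\label{p:torsion}
The map $e_M^!$ is injective on $J$.
\end{Prop}

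\subsection{Strategy of the proof}
For generic $\nu\in\ft_e$, use \eqref{e:fiber} to define
\[
\tr:\bY_e(\nu)\to\C,\qquad \otimes y_v\mapsto\int_{\cB_e^s}\prod_vy_v .
\]
Let $\fp_e\subset\C[\ft]^W$ be the ideal of functions vanishing on $h/2+\ft_e$. We deduce the proposition from the next lemma by a positivity argument.

\begin{Lem}\label{l:trace}
Suppose $L$ properly contains a conjugate of $M$, and $\nu$ is generic. If $y\in Y$ and $\fp_ey=0$, then $\tr(e^!y(\nu))=0$.
\end{Lem}

\begin{proof}[Proof of Proposition~\ref{p:torsion}]
Suppose the kernel is nonzero. Let $e$ be the first orbit for which its intersection $\mathcal T$ with $Y_{\le e}$ is nonzero. Then $\mathcal T$ embeds in $\bY_e$, so $\fp_e\mathcal T=0$, and $e^!$ is injective on $\mathcal T$. In particular $e$ is not conjugate to $e_M$, and $\bJ_e\ne0$. By Lemma~\ref{l:summand}, $L$ contains a conjugate of $M$. The containment is proper, since the only distinguished orbit in type $A$ is the regular one.

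Choose a generic $\nu$ for which $\mathcal T_\nu=\{e^!y(\nu):y\in\mathcal T\}$ is nonzero. By \eqref{e:Je} this is an $\cE$-submodule of $\cE\delta_e$, and $\tr$ vanishes on it by Lemma~\ref{l:trace}.

Complex conjugation exchanges $\cL_\chi$ and $\cL_{\chi^{-1}}$. So $\langle y,y'\rangle=\int y\,\overline{y'}$ is a nondegenerate $A_L(e)$-invariant sesquilinear form on each $\bE_{e,\chi_v}(\nu)$. For the product form, $\tr(y)=\langle y,\delta_e\rangle$, and $\cE$ is closed under adjoints. Since $A_L(e)$ is finite, each factor also has an invariant inner product. Hence there is $\theta\in\cE$ with $\langle y,\theta y\rangle>0$ for all $y\ne0$. But for $y=b\delta_e\in\mathcal T_\nu$ we find
\[
\langle y,\theta y\rangle=\tr\bigl((\theta b)^*y\bigr)=0,
\]
a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{l:trace}}
We construct a cobordism from a moment map, a technique used by Kalkman \cite{Kal} and Martin \cite{Mar}. The point is to choose it so that the cup product extends over it. There are three steps.

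\medskip
{\em Step 1.} Let $X=G_0\times^{B_0}\fn_1$ be a component of $\tN^s$, and let $X_e$ be its fiber over $e$. We show that $X_e$ contributes zero to the trace. We may assume that $X_e\neq\emptyset$ and that $X$ meets $\tN_0$. If $\beta_i$ are the simple roots of $\fn$, the second condition means that $\beta_i(s)=1$ for $i\in\Delta_0$.

For $x\in\fn_1$, let $I(x)=\{i\in\Delta_0:x_i=0\}$, and let $\fn_1^{I(x)}\subset\fn_1$ be the subspace where these coordinates vanish. Put
\[
\fn_1^\circ=\{x\in\fn_1:[\fg_0,x]+\fn_1^{I(x)}=\fg_1\},\qquad X^\circ=G_0\times^{B_0}\fn_1^\circ .
\]
Thus $X^\circ$ is the open set where $X\to\fg_1$ is smooth and the $D_i$, $i\in\Delta_0$, have relative normal crossings. It contains $X_e$.

The $S$-th fiber power of $X^\circ$ over $\fg_1$ is smooth. It meets $\cZ^s$ in the complement of a normal crossing divisor, and $\boxtimes\cL_{\chi_v}$ has nontrivial monodromy around each component of this divisor. By Poincar\'e duality, $y^s$ therefore restricts to a cohomology class on the fiber power with coefficients in $j_!(\boxtimes\cL_{\chi_v})$. Pull it back to the diagonal and apply $j_!\C\to\C$. We obtain a class $\eta$ in the completion of
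\[
H^*_{G_0}(X^\circ)=H^*_T(\fn_1^\circ).
\]
The construction commutes with restriction to the fiber over $e$. So we must show that $\int_{X_e}\eta=0$.

Let $\ft'$ be the real part of $\ft\cap[\fl,\fl]$. Define $\omega\in\ft'$ by requiring that $\beta_i(\omega)=0$ for $i\in\Delta_0$, and that the other simple roots of $\fn\cap\fl$ take the value $1$. By the hypothesis on $L$, we have $\omega\ne0$. Let $u$ be the linear form on $\ft$ dual to $\omega$ under the Killing form. It vanishes on $\ft_e$. Near $s$, the zero set of $\fp_e$ is $s+\ft_e$. Since $\fp_e\eta=0$, the Nullstellensatz gives $u^N\eta=0$ for some $N$. The same holds for each homogeneous component of $\eta$, so we may assume $\eta$ is homogeneous.

\medskip
{\em Step 2.} Choose a compact real form of $\fl$, compatible with $\ft$, for which $e^*=e^-$. Let $K\supset T_c$ be the resulting maximal compact subgroups of $G_0\cap[L,L]$ and $T\cap[L,L]$. The moment map for $K$ on $\fg_1$ is $\Phi(x)=[x,x^*]$. Restrict it to $\fn_1$ and write $\Phi=\Phi_T+\Phi^\perp$, where $\Phi_T$ is the component in $\ft'$. The map $\Phi_T$ is proper, since its pairing with $h$ is a positive multiple of $|x|^2$.

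If $x\in\fg_1$ and $[x,x^*]=h$, then $(x,h,x^*)$ is an $\mathfrak{sl}_2$-triple, and so $x\in Ke$. The orbit $Ke$ is transverse to $\fn_1$, because $\mathfrak k+\fb_0=\fg_0$ and $[\fg_0,x]=\fg_1$. Hence $h$ is a regular value of $\Phi$ on $\fn_1$. The orbifold $\Phi^{-1}(h)/T_c$ is the quotient of $X_e$ by the finite stabilizer of $e$ in $K$. It is connected, since $X$ is irreducible. For $h'\in\ft'$ close to $h$, it follows that $\int_{X_e}\eta$ is a nonzero multiple of
\begin{equation}\label{e:level}
\int_{\Phi^{-1}(h')/T_c}\eta .
\end{equation}
By Sard's theorem, choose $h'$ so that $\Phi_T$ is transverse to the point $h'$ and to the line $h'+\R\omega$. Put
\[
\Omega=\Phi_T^{-1}(h'-\R_{\ge0}\,\omega),\qquad \Xi=\{x\in\Omega:\Phi^\perp(x)=0\}.
\]
Since $u(\Phi_T(x))\ge0$ on $\fn_1$, the set $\Omega$ is a compact oriented manifold with boundary $\Phi_T^{-1}(h')$.

We claim that $\Xi\subset\fn_1^\circ$. Let $x\in\Xi$, and let $z\in\fg_{-1}$ be orthogonal to $[\fg_0,x]+\fn_1^{I(x)}$ for the Killing form. Then $[x,z]=0$ and $z\in\fn_{-1}\oplus\bigoplus_{i\in I(x)}\fg_{-\beta_i}$. On this space $\omega$ has eigenvalues $\ge0$ and $h'$ has eigenvalues close to $-2$. So $\Phi(x)$ is negative definite there. On the other hand, for the Hermitian inner product,
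\[
\bigl([\Phi(x),z],z\bigr)=\bigl|[x^*,z]\bigr|^2-\bigl|[x,z]\bigr|^2\ge0 .
\]
Hence $z=0$, which proves the claim.

\medskip
{\em Step 3.} Let $\vartheta\in H^*_{T_c}(\Omega,\Omega\setminus\Xi)$ be the pullback by $\Phi^\perp$ of the equivariant Thom class of its target. By the claim and excision, $\eta\vartheta$ is a well-defined class on $\Omega$, killed by $u^N$. Up to sign, its integral over $\partial\Omega/T_c$ is \eqref{e:level}.

By transversality, the subtorus $T'\subset T_c$ with Lie algebra $\ker u$ acts on $\Omega$ with finite stabilizers, and $T_c$ acts on $\partial\Omega$ with finite stabilizers. Let $\Omega^f$ be the set of points with infinite stabilizer. Then $H^*_{T_c}(\Omega^f)=H^*(\Omega^f/T')[u]$ has no $u$-torsion, so $\eta\vartheta$ vanishes on $\Omega^f$. It therefore comes from a compactly supported class on the oriented orbifold $(\Omega\setminus\Omega^f)/T_c$. The boundary of this orbifold is $\partial\Omega/T_c$, so \eqref{e:level} vanishes by Stokes' theorem. \qed

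\section{Eisenstein series and the diagonal module}\label{s:eis}

We now prove Theorem~\ref{t:main1}. Let $K_S$ be the product of $K_\infty$, the groups $I_v$ for finite $v\in S$, and hyperspecial maximal compact subgroups for $v\notin S$, all in good position with respect to $\bM$. Every constituent of $L^2_{\min}$ has a $K_S$-fixed vector for large $S$. So it is enough to decompose the $K_S$-invariants. We do this in five steps.

\medskip
{\em Step 1.} We describe the automorphic forms by their constant terms. Fix a real $s\in\ft$ and put $\Lambda=\{\lambda\in\fa:\rho_M+\lambda\in Ws\}$. Let $\mathcal I(\lambda)$ be the space of $K_S$-invariants in $\operatorname{Ind}_{\bP(\A)}^{\bG(\A)}\lambda$. It is dual to $\mathcal I(-\lambda)$. Let $\hat{\mathcal I}=\bigoplus_{\lambda\in\Lambda}\hat{\mathcal I}_\lambda$ be the space of formal sections of this family along $\Lambda$. Let $\hat{\mathcal I}'$ be the sum of the terms for which $\rho_M+\lambda$ is not positive.

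The global intertwining operators $M(w,\lambda)$ define a semilinear action of $W_0$ on meromorphic sections. Let $\Sigma$ be the sum over $W_0$ for this action. We claim that the square-integrable $K_S$-invariant forms with cuspidal support in $-\Lambda$ form the continuous dual of
\begin{equation}\label{e:dual}
\Sigma\hat{\mathcal I}/\Sigma\hat{\mathcal I}'.
\end{equation}

Choose a nonzero $W_0$-invariant polynomial $q$ that clears the poles of $\Eis(\cdot,-\lambda)$ and of all $M(w,\lambda)$ near $\Lambda$. Let $\mathcal A$ be the span of the forms $\varphi=D(q(\lambda)\Eis(\psi,-\lambda))$, where $\psi$ is a constant section and $D$ is a distribution supported on $\Lambda$. Evaluation at $g\in\bG(\A)$ defines a section $\mathrm{ev}_g$ of $\mathcal I(-\lambda)^*=\mathcal I(\lambda)$. These sections span a dense subspace of $\hat{\mathcal I}$. By \cite[II.1.7]{MW95}, the constant term of $\varphi$ along $\bP$ is $g\mapsto\ell_\varphi(\mathrm{ev}_g)$, where
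\[
\ell_\varphi(\phi)=D\langle q\Sigma\phi,\psi\rangle .
\]
A form in $\mathcal A$ is determined by this constant term, as its other cuspidal components vanish. By the Artin--Rees lemma, every continuous functional on $q\Sigma\hat{\mathcal I}$ extends to $\hat{\mathcal I}$. So $\mathcal A$ is the continuous dual of $\Sigma\hat{\mathcal I}$.

The exponent $-\lambda$ occurs in $\varphi$ if and only if $\ell_\varphi$ is nonzero on $\hat{\mathcal I}_\lambda$. By Langlands' criterion \cite[I.4.11]{MW95}, $\varphi$ is square-integrable if and only if $\varpi_i(\lambda)>0$ for all such $\lambda$ and all $i\notin\Delta_0$. This is equivalent to positivity of $\rho_M+\lambda$. Indeed, each $\varpi_j$ with $j\in\Delta_0$ is a nonnegative combination of these $\varpi_i$ and the simple roots of $M$. Finally, the discrete spectrum is spanned by iterated residues \cite[V.3.13]{MW95}, and the residues at points of $-\Lambda$ lie in $\mathcal A$. This proves the claim.

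The unitary representation $L^2_{\min}$ is stable under complex conjugation, so it is isomorphic to its contragredient. Its space of $K_S$-invariants is therefore the sum of the modules \eqref{e:dual} over all orbits $Ws$.

\medskip
{\em Step 2.} We compute the intertwining operators on the spherical vector. The algebra $\HH^M_{\chi_v}$ acts on $\C[\ft_0]=\C[\fa]$, with its reflections acting trivially. Put
\[
\cV=\bigotimes_{v\in S}\Bigl(\HH_{\chi_v}\otimes_{\HH^M_{\chi_v}}\C[\fa]\Bigr),
\]
the outer tensor product being over $\C[\fa]$. Let $\mathbf 1\in\cV$ be the canonical generator. Let $\epsilon=\otimes_v\epsilon_{\chi_v}$, and let $\epsilon_\infty$ be the product of its archimedean factors. By Section~\ref{ss:local}, $\hat{\mathcal I}$ is the completion of $\epsilon_\infty\cV$ along $\Lambda$. After rescaling by a unit, the spherical section $\phi^0$ corresponds to $\epsilon\mathbf 1$.

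Write $M(w,\lambda)\phi^0=\mathsf c(w,\lambda)\phi^0$, and let $\xi$ be the completed zeta function of $F$. The Gindikin--Karpelevich formula and Lemma~\ref{l:rankone}(2) give
\[
\mathsf c(s_\alpha,\lambda)\approx\gamma_\alpha(x)\prod_\beta\frac{\xi(\beta(\rho_M+\lambda))}{\xi(\beta(\rho_M+\lambda)+1)},
\]
where $\beta$ runs over the positive roots of $M_\alpha$ outside $M$. The entire function $z(z-1)\xi(z)$ is symmetric under $z\mapsto1-z$, and its real zeros lie in $(0,1)$. So $z(z-1)\xi(z)\approx\prod_i(z-a_i)(z-1+a_i)$ for suitable $a_i$. Define $R$ with these $a_i$. The reflection $s_\alpha$ changes the sign of the multiset of values $\beta(\rho_M+\lambda)$ and permutes the values of the other positive roots. Hence
\begin{equation}\label{e:c-aut}
\mathsf c(s_\alpha,\lambda)\approx\gamma_\alpha(x)\,\frac{Rc_1}{s_\alpha(Rc_1)} .
\end{equation}
The functional equation $\mathsf c(s_\alpha,s_\alpha\lambda)\,\mathsf c(s_\alpha,\lambda)=1$ now gives $\gamma_\alpha(x)\gamma_\alpha(-x)\approx1$. The left side is a quotient of products of real linear factors and tends to $1$ at infinity. So it equals $1$, and by Lemma~\ref{l:rankone}(3),
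\begin{equation}\label{e:gamma}
\gamma_\alpha(x)\gamma_\alpha(-x)=1,\qquad\gamma_\alpha(0)=1 .
\end{equation}

\medskip
{\em Step 3.} We make the corresponding calculation in $\bY_{e_M}$. Here $L=M$ and $\ft_{e_M}=\fa$. The group $N_{e_M}$ is an extension of $W_0$ by the image of $Z$, by Lemma~\ref{l:rankone}(1). Since $\prod\chi_v=1$, it acts on $\bY_{e_M}$ through $W_0$. This action is semilinear and commutes with $\HH$.

The torus $\widetilde T_{e_M}$ has finitely many fixed points $p'$ in $\cB_{e_M}$. Their weights $\sigma_{p'}(\lambda)\in W(\rho_M+\lambda)$ are distinct for generic $\lambda$. By \eqref{e:rigid}, the fixed points in $\tN_0$ form the $W_0$-orbit of $p=\fb$, whose weight is $\rho_M+\lambda$. Write $e_M^![\tN]=\sum n_{p'}[p']$ with $n_{p'}\in\C(\fa)$. By \eqref{e:gysin},
\begin{equation}\label{e:generic}
e_M^!\dg(f)=\sum_{w\in W_0}w\bigl(f\,n_p\,[p]\bigr),
\end{equation}
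where $[p]\in\bY_{e_M}$ now denotes the diagonal point.

By Theorem~\ref{t:lusztig}(3), the map $\cV\to\bY_{e_M}$ sending $\mathbf 1$ to $[p]$ is an isomorphism over $\C(\fa)$. Each tensor factor is then irreducible by part (4). For $\chi=\chi_v^{\pm1}$ or $\chi=1$, parts (2) and (3) show that $\epsilon_\chi\bE_{e_M,\chi}$ is free of rank one. They also give a homogeneous generator $g_\chi$ with
\[
\epsilon_\chi[p]=\kappa_\chi g_\chi,
\]
where $\kappa_\chi$ is a product of functions $\beta(\lambda)-r$ with $r\ge1$. Complex conjugation gives $\kappa_{\chi^{-1}}=\kappa_\chi$. Also $\kappa_1=1$, since $\epsilon_1$ corresponds to pushforward to a point. A connected group acts trivially on ordinary homology, so the representatives in Lemma~\ref{l:rankone}(1) fix $g_\chi$.

To find $\kappa_\chi$, apply the construction of Section~\ref{s:diagonal} to the pair of characters $(\chi,\chi^{-1})$. The diagonal class $\delta_\chi$ is the Verdier duality pairing of $\cK_\chi$ with $\cK_{\chi^{-1}}$. It pairs the summand of full support only with its dual, so $(1\otimes\epsilon_{\chi^{-1}})\delta_\chi=(\epsilon_\chi\otimes\epsilon_{\chi^{-1}})\delta_\chi$. By \eqref{e:satake},
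\[
(\epsilon_\chi\otimes\epsilon_{\chi^{-1}})f\delta_\chi=\frac1{|W_\chi|}\sum_{w\in W_\chi}w(fc_\chi)\cdot(\epsilon_\chi\otimes\epsilon_{\chi^{-1}})\delta_\chi .
\]
Apply $e_M^!$ and compare the coefficients of $f(\rho_M+\lambda)$. We obtain
\begin{equation}\label{e:kappa}
n_p\,\kappa_\chi^2=C_\chi\,c_\chi\quad\text{on }\ft_0 .
\end{equation}
Here $C_\chi$ is a constant times the coefficient of $g_\chi\otimes g_{\chi^{-1}}$ in $e_M^!(\epsilon_\chi\otimes\epsilon_{\chi^{-1}})\delta_\chi$, so it is $W_0$-invariant. For $\chi=1$ this coefficient is $e_M^![\cN]$. That is a nonzero constant, because $\cN$ is a complete intersection defined by homogeneous invariants. Thus $n_p=C_1c_1$ with $C_1\in\C^*$.

\medskip
{\em Step 4.} We compare the two actions of $W_0$. Put $\kappa=\prod_v\kappa_{\chi_v}$. By \eqref{e:kappa}, $\kappa^2$ is an invariant function times $\prod_vc_{\chi_v}/c_1$. Using \eqref{e:gamma}, we get
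\[
(\kappa/s_\alpha\kappa)^2=\gamma_\alpha(x)/\gamma_\alpha(-x)=\gamma_\alpha(x)^2 .
\]
The function $\kappa$ does not vanish identically on the hyperplane $x=0$. So both $\kappa/s_\alpha\kappa$ and $\gamma_\alpha$ equal $1$ there, and they are equal everywhere. By \eqref{e:c-aut}, the cocycle $\mathsf c(w,\lambda)$ agrees with $(Rc_1\kappa)(\lambda)/(Rc_1\kappa)(w\lambda)$ up to a cocycle of positive analytic functions. These functions form a uniquely divisible group, so the latter cocycle is a coboundary. Hence there is a positive analytic function $\upsilon$ such that
\[
\mathsf c(w,\lambda)=\frac{\Psi(\lambda)}{\Psi(w\lambda)},\qquad\Psi=\upsilon Rn_p\kappa .
\]

Let $\Theta$ be the map from $\hat{\mathcal I}$ to meromorphic sections of $\epsilon_\infty\bY_{e_M}$ induced by $\mathbf 1\mapsto\upsilon Rn_p[p]$. It commutes with the Hecke algebras and is bijective on meromorphic sections. It sends the $W_0$-invariant section $\phi^0/\Psi$ to the $W_0$-invariant section $\otimes g_{\chi_v}$. By generic irreducibility, $\phi^0$ generates all meromorphic sections. Therefore $\Theta$ intertwines the two actions of $W_0$. By \eqref{e:generic},
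\[
\Theta(\Sigma\hat{\mathcal I})=e_M^!\bigl(\epsilon_\infty\HH\,\dg(R\cP)\bigr),\qquad
\Theta(\Sigma\hat{\mathcal I}')=e_M^!\bigl(\epsilon_\infty\HH\,\dg(R\cP')\bigr).
\]
Completion is exact, so by Proposition~\ref{p:torsion} the map $e_M^!$ is injective on these modules. By Proposition~\ref{p:quotient} and Step 1, the $K_S$-invariants of $L^2_{\min}$ are isomorphic to $\bigoplus_e\epsilon_\infty J_e$, where $e$ runs over the distinguished orbits.

\medskip
{\em Step 5.} It remains to decompose $J_e=\cE\delta_e$. We have
\[
\bY_e=\bigoplus_\tau\Bigl(\bigotimes_v\Pi_{\chi_v}(e,\tau_v)\Bigr)\otimes\Bigl(\bigotimes_v\tau_v\Bigr),
\]
and $\cE$ is the product of the endomorphism algebras of the first factors. So the multiplicity of $\bigotimes\Pi_{\chi_v}(e,\tau_v)$ in $J_e$ is the dimension of the span of the vectors $(\otimes\psi_v)(\delta_e)$, with $\psi_v\in\Hom_{A(e)}(\bE_{e,\chi_v},\tau_v)$. By Poincar\'e duality, these vectors are the forms \eqref{e:forms} for the family $(\tau_v^*)$. Complex conjugation shows that their span has dimension $m(e,\tau)$.

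At an archimedean place, $\C[\ft_{\chi_v}]^{W_{\chi_v}}$ acts on $\hat{\mathcal I}$ as the algebra of invariant differential operators. So the local component is $\pi_v(e,\tau_v)$. At $v\notin S$ the local component is spherical with parameter $h/2$. Letting $S$ grow, we obtain Theorem~\ref{t:main1}. \qed

\section{Explicit decompositions}\label{s:explicit}

Let $e$ be distinguished. The components of $\tN^{h/2}$ are indexed by the $W$-conjugates $\sigma$ of $h/2$. Let $X_\sigma\subset\cB_e^h$ be the fiber over $e$ in the component of $\sigma$. Then $H^*(X_\sigma,j_!\cL_\chi)$ is the generalized $\sigma$-weight space of $\bE_{e,\chi}$. If $X_\sigma$ is nonempty, then $A(e)$ permutes its connected components transitively, and
\begin{equation}\label{e:dim}
\dim X_\sigma=\#\{\beta>0:\beta(\sigma)=0\}-\#\{\beta>0:\beta(\sigma)=-1\}.
\end{equation}

We use the component groups listed in \cite[\S8.4]{CM}. We also use the following fact from \cite[\S15]{Lu84}. In types $E_6$ and $E_7$, all pairs $(e,\tau)$ with a given central character $\chi\neq1$ belong to the minimal cuspidal datum, except for one cuspidal pair. That pair lies on the orbit $E_6(a_3)$ or $E_7(a_5)$, respectively.

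\begin{proof}[Proof of Theorem~\ref{t:main2}(1)]
The forms \eqref{e:forms} are invariant pairings of $\tau_v$ with $\tau_{v'}$. By Schur's lemma, $m(e,\tau)\le1$, and $m(e,\tau)=0$ unless $\tau_{v'}\cong\tau_v^*$. In that case Poincar\'e duality gives a nonzero pairing.

In type $E_7$, the six distinguished orbits have component groups $Z$ (three times), $Z\times S_2$ (twice) and $Z\times S_3$. They carry ten pairs with nontrivial central character, one of which is cuspidal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main2}(2)]
Let $\chi\ne1$. Then $\Delta_\chi=\{1,3,5,6\}$ and $W_\chi$ has type $G_2$. Use the coordinates $a=\bar\alpha_4=\alpha_4+2$ and $b=\bar\alpha_2=\alpha_2$ on $\ft_\chi$. Their parameters are $3$ and $1$. The simple reflections send $(a,b)$ to $(-a,3a+b)$ and $(a+b,-b)$. A point is positive when $2a+b>0$ and $3a+2b>0$.

At a regular central character, two weights $\sigma$ and $s_i\sigma$ belong to the same simple module unless $\bar\alpha_i(\sigma)=\pm k(\bar\alpha_i)$, and all weight spaces are lines. So there are simple modules with the sets of weights
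\[
\{(3,1)\},\qquad\{(3,-1)\},\qquad\{(3,-4),(-1,4),(1,1)\}.
\]
All these weights are positive. The three distinguished orbits have component groups $Z$, $Z$ and $Z\times S_2$. So each carries exactly one non-cuspidal pair with central character $\chi$, and $\tau$ is one-dimensional. By Theorem~\ref{t:lusztig}(5), the three modules above are the $\bE_{e,\chi}$.

Thus each nonzero $H^*(X_\sigma,j_!\cL_\chi)$ is a line. This forces $X_\sigma$ to be connected. By Poincar\'e duality and conjugation, the line lies in the middle degree. There are at least two non-split places, and the product of two of their classes lies in the top degree of $X_\sigma$. A form \eqref{e:forms} can therefore be nonzero only if every split place contributes a class in $H^0(X_\sigma)=\C$. So $\tau_v$ must be trivial at all split places.

Only one family $\tau$ remains for each $e$, and $m(e,\tau)\le1$. For $\sigma=(3,1)$, $(3,-1)$, $(3,-4)$, the two terms of \eqref{e:dim} both equal $0$, $1$, $3$, respectively. So $X_\sigma$ is a point of $\tN_0$, on which every product of nonzero classes is nonzero. Hence $m(e,\tau)=1$.
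\end{proof}

\begin{example}\label{ex:C4}
Let $\bG$ have type $C_4$, so that $G=\operatorname{Spin}_9$. Suppose $\bG$ is split at infinity and non-split at $n$ places; then $n$ is even. Let $e$ have Jordan type $(5,3,1)$. The group $A(e)$ is dihedral of order $8$. Let $\tau_v$ be its two-dimensional irreducible representation at the non-split places, and trivial elsewhere.

The positive conjugates of $h/2$ in $\ft_0$ are $(2,1,1,0)$, $(2,1,0,-1)$ and $(1,0,2,1)$. For the first, $X_\sigma=\mathbb P^1\times\mathbb P^1$ meets $D_1$. So $H^0(X_\sigma,j_!\cL_\chi)=0$, and $X_\sigma$ contributes nothing when $n\ge4$.

For each of the other two, $X_\sigma$ consists of two points. They correspond to the isotropic lines in the plane spanned by the zero weight vectors of two Jordan blocks, of sizes $5,3$ and $3,1$ respectively. The stabilizers are the two Klein four-subgroups of $A(e)$. In a suitable basis $x,y$ of $\tau_v^*$, the resulting forms are
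\[
x^{\otimes n}+y^{\otimes n}\qquad\text{and}\qquad(x+y)^{\otimes n}+(x-y)^{\otimes n}.
\]
They are proportional for $n=2$ and independent for $n\geq4$. So $\pi(e,\tau)$ occurs in $L^2_{\min}$ once if $n=2$ and twice if $n\ge4$, while $\dim(\bigotimes\tau_v)^{A(e)}=2^{n-2}$.
\end{example}

\appendix

\section{Proof of Lemma \ref{l:rankone}}\label{s:appendix}

Only the connected component of $\Delta_0\cup\{\alpha\}$ containing $\alpha$ matters. By \cite[Table 2]{GPR}, it is one of the following.
\begin{itemize}
\item[(a)] Type $A_{2d-1}$, with $\alpha$ the middle node.
\item[(b)] Type $B_2$ with $\alpha$ short, or type $B_3$ with $\alpha$ the second node. Then $|Z|=2$.
\item[(c)] Type $D_4$ or $D_5$, with $\alpha$ the second node. In the case of $D_5$, the group $Z$ is cyclic of order $4$.
\end{itemize}

\medskip
{\em Part (1).} In case (a), the nilradical $\Hom(\C^d,\C^d)$ contains a vector fixed by the triple of $e_M$. In cases (b) and (c), the highest root vector of the component commutes with $[\fm,\fm]$. So the identity component of $Z_{e_M}$ has a root proportional to $\alpha|_\fa$. The corresponding reflection is $s_\alpha$.

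\medskip
{\em Part (2).} The induced representation embeds in the principal series of $\bG(F_v)$. Both scalars are thus products over the indivisible restricted roots of $\bG$ over $F_v$. The choices of measures and Weyl group representatives contribute positive factors. So we may assume that the rank over $F_v$ is one.

Let $v$ be finite. By Macdonald's formula \cite[Theorem 3.1]{Cas}, $\mathsf c_v$ is positive for large $x$, has a simple pole at $0$, and has exactly one real zero, which is simple. The zero lies at $x=-k$, where the trivial representation is a subrepresentation. So $\mathsf c_v\approx(x+k)/x$. The same formula for the split group gives $\mathsf c_v^*\approx c_{1,\alpha}$.

Let $v$ be real and non-split. The algebras \eqref{e:real} lead to three non-split cases of rank one, shown in Table~\ref{tab:real}. Up to positive factors, $\mathsf c_v$ is given by the Gindikin--Karpelevich formula, and $\mathsf c_v^*$ is the product of $\Gamma(\beta/2)/\Gamma((\beta+1)/2)$ over the listed values $\beta$. The identity $\Gamma(z+1)=z\Gamma(z)$ shows that the last column is $\mathsf c_v/\mathsf c_v^*$. It also equals $\frac{x+k}{x}\prod\frac{\beta}{\beta+1}$, as required.

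\begin{table}[h]
\small
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & $k$ & Values $\beta$ & $\mathsf c_v$ & Ratio\\ \hline
$\mathfrak{su}^*(4)$ & $2$ & $x-1,\ x,\ x,\ x+1$ & $\frac{\Gamma(x)}{\Gamma(x+2)}$ & $\frac{x-1}{x+1}$\\ \hline
$\mathfrak{sp}(1,1)$ & $\frac32$ & $x\pm\frac12,\ 2x$ & $\frac{\Gamma(x)}{\Gamma(x+3/2)}$ & $\frac{x-1/2}{x+1/2}$\\ \hline
$\mathfrak{sp}(2,1)$ & $\frac52$ & $x\pm\frac32,\ x\pm\frac12,\ x\pm\frac12,\ 2x$ & $\frac{\Gamma(x)\Gamma(x+1/2)}{\Gamma(x+3/2)\Gamma(x+5/2)}$ & $\frac{(x-1/2)(x-3/2)}{(x+1/2)(x+3/2)}$\\ \hline
\end{tabular}
\medskip
\caption{The real factors of rank one.}\label{tab:real}
\end{table}

{\em Part (3).} The hypothesis gives $\gamma_\alpha(0)=\pm1$, so we need only find the sign.

In case (a), number the nodes of the component from $1$ to $2d-1$. The coefficients of $\mu_{\chi_v}$ vanish at node $d$ and at the nodes adjacent to the component. Since $\mu_{\chi_v}$ is a weight, its coefficient at node $i$ is congruent to $ir_v/d$ modulo $1$, for some integer $r_v$. As $\prod\chi_v=1$, we have $\sum r_v\equiv0\pmod d$.

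Put $b=d/\gcd(r_v,d)$. Within the component, $L_{\chi_v}$ consists of blocks of size $b$. The relevant restricted roots are $y=x+b(i-i')$ with $1\le i,i'\le d/b$, and they have parameter $b$. Each contributes
\[
\frac{y+b}{y}\prod_{r=0}^{b-1}\frac{y-r}{y+r+1}=\prod_{r=1}^{b-1}\frac{y-r}{y+r}
\]
to $c_{\chi_v,\alpha}/c_{1,\alpha}$. At $x=0$, the terms $(i,i')$ and $(i',i)$ cancel for $i\ne i'$. The remaining terms give $(-1)^{d-\gcd(r_v,d)}=(-1)^{r_v(d-1)}$. The product of these signs over $v$ is $1$.

In case (b), the nontrivial character occurs at an even number of places. So $\gamma_\alpha$ is the square of a real rational function.

In case (c), suppose first that $\Delta_{\chi_v}$ meets the component in the two nodes of a fork. For $y=x\pm\frac12$, the four roots with values $y-1,y,y,y+1$ give one restricted root $y$ with parameter $2$. All other factors cancel. Hence
\[
\frac{c_{\chi_v,\alpha}}{c_{1,\alpha}}=\frac{(x-1/2)(x-3/2)}{(x+1/2)(x+3/2)},
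\]
which equals $1$ at $x=0$. By triality this covers every nontrivial character in type $D_4$. In type $D_5$ the two faithful characters remain. They give the same function and together occur at an even number of places, so they contribute a square. \qed

\end{document}
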